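\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\Hc}{\mathcal H_{\rm c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\slim}{s-lim}

\title[Long-range scattering on the Heisenberg group]
{Long-range scattering and asymptotic completeness on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the large time behavior of the Schr\"odinger equation for
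$-\Delta_\HH+V$ on the Heisenberg group $\HH^d$. The potential is real,
smooth, of any size, and may decay like an arbitrarily small negative power
of the Kor\'anyi gauge. The free flow does not disperse: it translates each
Landau level along the center. We prove that every state orthogonal to the
eigenvectors escapes along the center, with an asymptotic velocity that
takes only the values $\pm4(2\ell+d)$. Under a condition on the horizontal
gradient of $V$ along the center, which holds for all radial potentials and
cannot be dropped, we prove existence and completeness of wave operators
with one explicit phase correction, whatever the rate of decay. The main
step is to exclude a scattering channel along horizontal lines.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long-range scattering}
The basic problem of scattering theory is asymptotic completeness: one wants
to show that every solution of a Schr\"odinger equation is, for large times,
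the sum of bound states and of a wave with an explicit evolution. On $\R^n$,
consider a potential with $|\partial^\alpha V|\lesssim\la x\ra^{-\mu-|\alpha|}$.
If $\mu>1$, the wave evolves freely \cite{Agmon}. If $1/2<\mu\le1$, the free
group has to be replaced by Dollard's evolution \cite{Dollard}
$$
\exp\Big(-it|D|^2-i\int_0^tV(2\tau D)\,d\tau\Big),
$$
and for smaller $\mu$ the phase is obtained from a Hamilton--Jacobi equation.
Completeness holds for every $\mu>0$; we refer to \cite{DG} for the proofs and
their history. It is a delicate property, since slowly decaying anisotropic
potentials can create channels that the free dynamics does not have
\cite{Yafaev}.

That theory describes a wave which spreads out, the momentum $\xi$ being
found near $x=2t\xi$. The picture breaks down on the Heisenberg group, where
Bahouri, G\'erard and Xu \cite{BGX} found Schr\"odinger waves that travel
without changing shape. The results on $-\Delta_\HH+V$ known to us concern
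potentials subject to smallness or repulsivity conditions. M\u antoiu
\cite{Mantoiu} proved the absence of singular spectrum under such conditions
on Carnot groups. Fanelli, Mizutani, Roncal and Schiavone \cite{FMRS1,FMRS2}
obtained uniform resolvent estimates, Kato smoothing and spectral stability
for perturbations subordinate to Hardy weights. Rapidly decaying potentials
are also within reach of the abstract trace class and smooth methods. To our
knowledge, nothing is known about the asymptotic form of solutions for
long-range potentials, not even for those with a Coulomb tail.

Our aim is to solve this problem at every power rate of decay. We replace
dispersion by the transport structure of the free equation.

\subsection{The Heisenberg group and its free flow}
We write $x=(Y,s)\in\R^{2d}\times\R$ for the points of $\HH^d$. If
$Y=(y,\eta)$ we set $Y^\perp=(\eta,-y)$. The product is
$$
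(Y,s)(Y',s')=(Y+Y',\,s+s'+2Y^\perp\cdot Y').
$$
The left and right invariant horizontal gradients are
$$
\nabla_\HH=\nabla_Y+2Y^\perp\partial_s,\qquad
\wt\nabla=\nabla_Y-2Y^\perp\partial_s,
$$
and their components commute with each other. With $D=-i\nabla_Y$ and
$T=-i\partial_s$, the free Hamiltonian is
\begin{equation}\label{H0}
H_0=-\Delta_\HH=-\nabla_\HH\cdot\nabla_\HH=D^2+4T\,Y^\perp\cdot D+4T^2|Y|^2 .
\end{equation}
The Kor\'anyi gauge $\rho=(|Y|^4+s^2)^{1/4}$ is homogeneous for the dilations
$(Y,s)\mapsto(rY,r^2s)$. We put $\la\rho\ra=(1+\rho^4)^{1/4}$.

The next statement is the classical decomposition into Landau levels
\cite{Strichartz}. Its reading as a family of transport equations is found in
\cite{BGX} for the first level and in \cite{BBG} for all of them.

\begin{proposition}\label{free}
Let $\Lambda=\{\pm4(2\ell+d):\ell=0,1,\dots\}$. There are mutually orthogonal
projections $(P_v)_{v\in\Lambda}$ on $L^2(\HH^d)$, with sum the identity,
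which commute with $H_0$, with $T$ and with left translations, and satisfy
$H_0P_v=vTP_v$. In particular
$$
e^{-itH_0}f(Y,s)=\sum_{v\in\Lambda}(P_vf)(Y,s-vt).
$$
\end{proposition}

\subsection{Main results}
Throughout the paper $H=H_0+V$, where $V$ is real, smooth, and satisfies for
some $\mu>0$
\begin{equation}\label{V}
|\partial_Y^\alpha\partial_s^jV|\le C_{\alpha,j}\la\rho\ra^{-\mu-|\alpha|-2j}
\qquad\text{for all }\alpha,j.
\end{equation}
We denote by $\Hc$ the orthogonal complement of the eigenvectors of $H$. Our
first result says that the velocity remains quantized in the presence of any
such potential.

\begin{theorem}\label{thm1}
Assume \eqref{V}. Then $H$ has no singular continuous spectrum, and the limits
$$
P_v^\pm=\slim_{t\to\pm\infty}e^{itH}P_ve^{-itH}\qquad(v\in\Lambda)
$$
exist on $\Hc$. For each sign, they are mutually orthogonal projections whose
sum is the identity of $\Hc$. For every bounded continuous function $F$ on
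$\R^{2d+1}$,
$$
\slim_{t\to\pm\infty}e^{itH}F\Big(\frac Yt,\frac st\Big)e^{-itH}
=\sum_{v\in\Lambda}F(0,v)P_v^\pm\qquad\text{on }\Hc .
$$
\end{theorem}

To describe the solutions themselves, we set
$$
\Phi_v(t)=\int_0^tV(0,v\tau)\,d\tau,\qquad
U_D(t)f(Y,s)=\sum_{v\in\Lambda}e^{-i\Phi_v(t)}(P_vf)(Y,s-vt).
$$

\begin{theorem}\label{thm2}
Assume \eqref{V}, and assume that for some $\gamma>0$
\begin{equation}\label{axis}
|\nabla_YV(0,s)|\le C\la s\ra^{-1-\gamma}.
\end{equation}
Then the wave operators $\Omega_\pm=\slim_{t\to\pm\infty}e^{itH}U_D(t)$ exist,
intertwine $H_0$ and $H$, and are unitary from $L^2(\HH^d)$ onto $\Hc$.
\end{theorem}

\begin{remark}\label{comments}
{\rm Let us comment on these statements.
\begin{itemize}
\item Condition \eqref{axis} follows from \eqref{V} if $\mu>1$. It holds for
every $\mu>0$ if $V$ is even in $Y$, in particular if $V$ is radial. Unlike on
$\R^n$, no Hamilton--Jacobi equation is then needed, however slow the decay.
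\item Condition \eqref{axis} cannot be dropped. For $V=y_1\la\rho\ra^{-2}$ one
has $\mu=1$, \eqref{axis} holds with $\gamma=0$, and $\Omega_+$ does not exist
(Section~\ref{sharp}).
\item One has $e^{itH}e^{-itH_0}P_v=e^{i\Phi_v(t)}e^{itH}U_D(t)P_v$, and
$\Phi_v$ is continuous. So under \eqref{axis} the unmodified wave operators
exist if and only if $\int V(0,s)\,ds$ converges at both ends, and they are
then complete. For $V=\la\rho\ra^{-\mu}$ this means $\mu>2$. On $\HH^1$ the
fundamental solution of $H_0$ is a multiple of $\rho^{-2}$, so the Coulomb
tail is exactly borderline, with $\Phi_v(t)=v^{-1}\operatorname{arcsinh}(vt)$.
\item When \eqref{axis} fails, Theorem~\ref{thm1} still applies, but we do not
construct the corresponding modified wave operators. We make no claim on the
absence of positive eigenvalues.
\end{itemize}}
\end{remark}

Here is the strategy. On a compact range of energies and of nonzero central
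frequencies $T$, only finitely many levels occur, and on each of them the
equation is a transport equation with a small source. The difficulty is at
$T=0$, where the levels accumulate. Classical trajectories with $T=0$ are
horizontal lines. They carry no free state, but $T$ is not conserved by $H$,
and a long-range force might lead part of a solution into this horizontal
channel. Theorem~\ref{thm3} below shows that it does not.

The proof of that theorem borrows the classical device of replacing $V$ by a
time-dependent potential \cite{Sigal,DG}, and ends with a commutator argument
in the spirit of Putnam \cite{Putnam}. The closest result we know is the
absence of quantum states in unstable classical channels, proved by Herbst and
Skibsted \cite{HS} for Euclidean Hamiltonians homogeneous of degree zero in
the position. The use of dilations as a conjugate operator on $\HH^d$ appears
in \cite{Mantoiu,FMRS2}.

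\subsection{Layout}
Section~\ref{transport} treats the scalar transport equation.
Section~\ref{analysis} contains the Fourier analysis and the decay estimates
that we need. The horizontal channel is excluded in Section~\ref{horizontal},
and Theorems~\ref{thm1} and~\ref{thm2} are proved in Section~\ref{proofs}. Two
technical lemmas are proved in the Appendix.

Complex conjugation commutes with $H$ and changes $P_v$ into $P_{-v}$ and
$U_D(t)$ into $U_D(-t)$, so we only consider $t\to+\infty$. We may decrease
$\mu$, and we assume that $\mu\le1$. We fix
$$
\eps=\mu/100,\qquad\nu=\mu/2,\qquad\kappa=3\mu/4 ,
$$
and an even function $\chi\in C_c^\infty((-2,2))$ with $0\le\chi\le1$ and
$\chi=1$ on $[-1,1]$. The norm $\|\cdot\|$ is that of $L^2$, or the operator
norm. The notation $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

\section{Scattering for a transport equation}\label{transport}

The following elementary case explains the form of $U_D$. We shall reduce
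Theorem~\ref{thm2} to it.

\begin{lemma}\label{translemma}
Let $v\ne0$, and assume that
$\int_0^\infty|V(Y,s+v\tau)-V(0,v\tau)|\,d\tau<\infty$ for every $(Y,s)$. If
$\psi\in C([0,\infty);L^2)$ and
$(i\partial_t-vT-V)\psi\in L^1([0,\infty);L^2)$, then
$e^{i\Phi_v(t)}\psi(t,Y,s+vt)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\Theta(t,Y,s)=\int_0^tV(Y,s+v\tau)\,d\tau$. The time derivative of
$e^{i\Theta}\psi(t,Y,s+vt)$ belongs to $L^1([0,\infty);L^2)$, so this function
has a limit in $L^2$. The real function $\Phi_v-\Theta$ converges pointwise,
and dominated convergence gives the result.
\end{proof}

\section{Fourier analysis and decay estimates on $\HH^d$}\label{analysis}

\subsection{Landau levels and Sobolev spaces}
The Fourier transform in $s$ turns $H_0$ into the Landau Hamiltonian
$(D+2\lambda Y^\perp)^2$, whose eigenvalues are $4|\lambda|(2\ell+d)$. For
$v=\pm4(2\ell+d)$, the operator $P_v$ projects onto the $\ell$-th eigenspace
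and onto $\pm\lambda>0$. If $\varphi\in C_c^\infty(\R\setminus\{0\})$, then
(see \cite{Strichartz} or \cite[Section 3]{BBG})
\begin{equation}\label{conv}
P_v\varphi(T)f(x)=\int f(xx'^{-1})k(x')\,dx',
\end{equation}
where, with $L^{(d-1)}_\ell$ the Laguerre polynomial,
$$
k(Y,s)=c_d\int_{\pm\lambda>0}\varphi(\lambda)e^{i\lambda s}
e^{-|\lambda||Y|^2}L_\ell^{(d-1)}(2|\lambda||Y|^2)\,|\lambda|^d\,d\lambda .
$$
This kernel belongs to the Schwartz class $\cS$.

Let $\cD^k$ be the domain of $H_0^{k/2}$, with norm
$\|f\|_k=\|(1+H_0)^{k/2}f\|$. For integer $k$ this norm is equivalent to
$\sum_{|\alpha|\le k}\|\nabla_\HH^\alpha f\|$, where $\nabla_\HH^\alpha$ is a
product of $|\alpha|$ components of $\nabla_\HH$. The embedding
$\cD^{k+1}\subset\cD^k$ is locally compact \cite{Folland}. All the functions
$\nabla^\alpha_\HH V$ are bounded, so $H^k$ has domain $\cD^{2k}$. Hence
$e^{-itH}$ is bounded on each $\cD^k$, uniformly in $t$. The following
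weighted version is proved in the Appendix.

\begin{lemma}\label{weights}
For $f\in\cS$, every integer $N\ge0$ and every $\alpha$,
$$
\|\la\rho\ra^N\nabla_\HH^\alpha e^{-itH}f\|\lesssim\la t\ra^N .
$$
In particular $e^{-itH}$, and $g(H)$ for $g\in C_c^\infty(\R)$, preserve $\cS$.
\end{lemma}

For $R\ge1$ we define the outer part of the potential,
$$
V_R=\big(1-\chi(\rho^4/R^4)\big)V .
$$
The difference $V-V_R$ is supported in $\{\rho\le2R\}$ and satisfies
\eqref{V} uniformly in $R$. If $f(x)=\int\widehat f(k)e^{ik\cdot x}dk$, set
$\|f\|_\cA=\|\widehat f\|_{L^1}$. This norm dominates the $L^\infty$ norm and
is invariant under linear changes of variables. Write
$V_R=\sum_{n\ge0}(V_{2^nR}-V_{2^{n+1}R})$. The $n$-th term is $(2^nR)^{-\mu}$
times a dilate of a function that stays in a bounded subset of $C_c^\infty$.
Therefore
\begin{equation}\label{VR}
\|\partial_Y^\alpha\partial_s^jV_R\|_\cA\lesssim R^{-\mu-|\alpha|-2j}.
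\end{equation}
For $\varphi\in C_c^\infty(\R)$, the operator $\varphi(T/\delta)$ is a
convolution in $s$ at scale $1/\delta$, so
\begin{equation}\label{commT}
\|[V_R,\varphi(T/\delta)]\|\lesssim\delta^{-1}\|\partial_sV_R\|_{L^\infty}
\lesssim\delta^{-1}R^{-2-\mu}.
\end{equation}

\subsection{Decay estimates}
Let $Z=Y\cdot\nabla_Y+2s\partial_s$, and let $A=-i(Z+d+1)$ be the generator of
the unitary dilations. Then
\begin{equation}\label{mourre}
i[H,A]=2H-(2V+ZV).
\end{equation}
The group $e^{i\tau A}$ has norm at most $e^{k|\tau|}$ on $\cD^k$. The $j$-th
iterated commutator of $H$ with $A$ is $2^jH_0+(-Z)^jV$, and each $Z^jV$ is
bounded and $H_0$-compact. Thus the essential spectrum of $H$ is $[0,\infty)$,
and \eqref{mourre} is a Mourre estimate at every positive energy, with
commutators of all orders. We use the two standard conclusions of this
situation \cite{Mourre,JMP}:
\begin{itemize}
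\item the eigenvalues of $H$ do not accumulate in $(0,\infty)$;
\item if $g\in C_c^\infty((0,\infty))$ has no eigenvalue in its support, then
for $0<m'<m$,
\begin{equation}\label{JMP}
\|\la A\ra^{-m}e^{-itH}g(H)\la A\ra^{-m}\|\lesssim\la t\ra^{-m'} .
\end{equation}
\end{itemize}
We call $u(t)=e^{-itH}g(H)f$, with such a $g$ and $f\in\cS$, a \emph{regular
solution}. The data of regular solutions span a dense subspace of $\Hc$. By
\eqref{JMP} their spectral measures have bounded densities. Hence $H$ has no
singular continuous spectrum, and regular solutions tend weakly to zero. From
now on, constants may depend on the regular solution.

We now turn \eqref{JMP} into an estimate that records the size of $T$.

\begin{lemma}\label{decay}
Let $u$ be a regular solution and $m\ge1$ an integer. For $t\ge1$ and
$\psi\in\cS$,
\begin{equation}\label{dual}
|\la u(t),\psi\ra|\lesssim t^{1-m}\sum_{|\beta|+j\le m}\|Y^\beta s^jT^j\psi\| .
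\end{equation}
Consequently, for $\varphi\in C_c^\infty(\R)$ and $\sigma>0$,
\begin{equation}\label{inner}
\|\mathbf 1_{\rho\le2R}\,\varphi(T/\delta)u(t)\|=O(t^{-\infty}),
\end{equation}
uniformly over all $R\ge1$ and $\delta>0$ such that
$R+\delta R^2\le2t^{1-\sigma}$.
\end{lemma}

\begin{proof}
Take $k=2m^2$ and $K>k$. The operator
$(A+iK)^{-1}=-i\int_0^\infty e^{i\tau A}e^{-K\tau}d\tau$ is bounded on $\cD^k$.
So $u_m=(A+iK)^{-m}u(t)$ satisfies $\|u_m\|_k\lesssim1$, while
$\|u_m\|\lesssim t^{1/2-m}$ by \eqref{JMP}. Interpolation gives
$\|u_m\|_m\lesssim t^{1-m}$.

Since $Y\cdot Y^\perp=0$, we have $Z=Y\cdot\nabla_\HH+2s\partial_s$, and these
two terms commute. The commutators between components of $\nabla_\HH$ and of
$Y$ are constants. It follows that $(A-iK)^m$ is a linear combination of the
operators $\nabla_\HH^\alpha Y^\beta s^jT^j$ with $|\alpha|\le m$ and
$|\beta|+j\le m$. We obtain \eqref{dual} by writing
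$\la u(t),\psi\ra=\la u_m,(A-iK)^m\psi\ra$ and moving $\nabla_\HH^\alpha$ onto
$u_m$.

Next, apply \eqref{dual} to $\psi=\overline\varphi(T/\delta)f$, where
$f\in C_c^\infty(\{\rho<2R\})$. Leibniz's rule in the frequency variable gives
$$
s^jT^j\overline\varphi(T/\delta)=\sum_{n\le j}\varphi_{j,n}(T/\delta)(\delta s)^n,
\qquad\varphi_{j,n}\in C_c^\infty(\R).
$$
Hence
$|\la u(t),\psi\ra|\lesssim t^{1-m}(R+\delta R^2)^m\|f\|\lesssim t^{1-\sigma m}\|f\|$,
and $m$ is arbitrary.
\end{proof}

Since $\|T^ju(t)\|\lesssim1$ for all $j$, we also have
\begin{equation}\label{high}
\|(1-\chi(T/\delta))u(t)\|=O(t^{-\infty})\qquad\text{for }\delta\ge t^\eps/2 .
\end{equation}

\section{Absence of a horizontal channel}\label{horizontal}

This section is devoted to the following result, in which only \eqref{V} is
assumed.

\begin{theorem}\label{thm3}
Every regular solution satisfies
$\displaystyle\lim_{\delta\to0}\limsup_{t\to\infty}\|\chi(T/\delta)u(t)\|=0$.
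\end{theorem}

We split the evolution at the time $t_\delta=\delta^{-1/(1+\kappa)}$. After
$t_\delta$, the force is too weak to change $T$ by $\delta$. Before
$t_\delta$, we compare with an auxiliary evolution. We shall use the
inequalities
\begin{equation}\label{num}
(1-\eps)(2+\mu)\ge2+\frac{7\mu}8,\qquad
(1-\eps)\Big(1+\frac\mu2\Big)\ge1+\frac\mu3 .
\end{equation}

\subsection{Late times}
Let $\delta\le1$ and $t\ge1$. We have
$$
\frac d{dt}\|\chi(T/\delta)u\|^2=\la i[V,\chi^2(T/\delta)]u,u\ra .
$$
Split $V=(V-V_R)+V_R$ with $R=\min\{t^{1-\eps},(t^{1-\eps}/\delta)^{1/2}\}$.
The first part contributes at most $2\|(V-V_R)\chi^2(T/\delta)u\|\,\|u\|$,
which is $O(t^{-2})$ by \eqref{inner}. By \eqref{commT} and \eqref{num}, the
second part contributes
$$
O\big(\delta^{-1}t^{-2-7\mu/8}+\delta^{\mu/2}t^{-1-\mu/3}\big).
$$
Integrating from $t_\delta$, and using $\delta^{-1}=t_\delta^{1+3\mu/4}$, we get
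\begin{equation}\label{late}
\limsup_{t\to\infty}\|\chi(T/\delta)u(t)\|^2
\le\|\chi(T/\delta)u(t_\delta)\|^2+C\big(t_\delta^{-\mu/8}+\delta^{\mu/2}\big).
\end{equation}

\subsection{An auxiliary evolution}
For $t\ge1$ we truncate the factors that occur in \eqref{H0}:
$$
a_t(Y)=\chi(t^{-1-\eps}|Y|)\,Y^\perp,\qquad
b_t(\zeta)=\chi(t^{-\eps}|\zeta|)\,\zeta,\qquad
l_t(\lambda)=\chi(t^{1+\nu}\lambda)\,\lambda .
$$
We define $\wt H(t)=D^2+B(t)+W(t)$, where $W(t)=V_{t^{1-\eps}}$ and
$$
B(t)=2l_t(T)\big(a_t(Y)\cdot b_t(D)+b_t(D)\cdot a_t(Y)\big)+4l_t(T)^2|a_t(Y)|^2 .
$$
The self-adjoint operator $B+W$ and all its iterated commutators with
$Y,s,D,T$ are bounded and norm continuous in $t$. Given $t_0\ge1$, the Dyson
series therefore provides a unitary propagator $U(t)$ for $\wt H(t)$, with
$U(t_0)=I$, such that $U(t)$ and its inverse preserve $\cS$.

Write $O(t)=U(t)^*OU(t)$ for $O=Y,s,D,T$. On $\cS$ we have
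\begin{equation}\label{heis}
\begin{aligned}
\dot T(t)&=-U^*(\partial_sW)U,&\qquad
\dot D(t)&=-U^*(\nabla_YB+\nabla_YW)U,\\
\dot s(t)&=U^*(\partial_\lambda B)U,&
\dot Y(t)&=2D(t)+U^*(\nabla_\zeta B)U .
\end{aligned}
\end{equation}
Here a derivative of $B$ is obtained by differentiating the factors
$a_t,b_t,l_t$ and keeping their order. By \eqref{VR} and \eqref{num},
$\|\partial_sW\|\lesssim t^{-2-\kappa}$. Hence
$$
T^+=T-\int_{t_0}^\infty U(t)^*\partial_sW(t)U(t)\,dt
$$
is self-adjoint on the domain of $T$, and
\begin{equation}\label{Tplus}
\|T^+-T(t)\|\lesssim t^{-1-\kappa}.
\end{equation}

\begin{proposition}\label{noeig}
If $t_0$ is large enough, then $T^+$ has no eigenvalue.
\end{proposition}

The proof uses the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lip}
Let $O=(O_1,\dots,O_n)$ be commuting self-adjoint operators and $Q$ a unitary
operator. Assume that there are bounded operators $E_j$ such that
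$Q^*(k\cdot O)Q=k\cdot O+k\cdot E$ for all $k\in\R^n$. If $\|f\|_\cA<\infty$,
then
$$
\|Q^*f(O)Q-f(O)\|\le\sum_j\|\partial_jf\|_\cA\|E_j\| .
$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{noeig}]
We shift the central frequency by $\theta\ne0$ at time $t_0$ and follow the
effect. Set $[O]=e^{-i\theta s}Oe^{i\theta s}-O$. At time $t_0$ we have
$[T]=\theta$ and $[Y]=[D]=[s]=0$. By \eqref{heis}, the operators $[T(t)]$,
$[D(t)]$, $[s(t)]$ and $[Y(t)]$ are bounded and norm continuous in $t$. Let
$$
N(t)=t^{1+\nu}\|[T(t)]\|+\|[D(t)]\|+t^{-1}\|[Y(t)]\| .
$$
The functions $a_t,b_t,l_t$ are rescalings of fixed test functions. Their
$\cA$-norms are $O(t^{1+\eps})$, $O(t^\eps)$ and $O(t^{-1-\nu})$. Each
derivative multiplies these bounds by at most $t^{-1}$, $1$ and $t^{1+\nu}$
respectively. In particular, each product in $B$ has size
$O(t^{-\nu+2\eps})$. We apply Lemma~\ref{lip} to one factor at a time in the
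derivatives of $B$. We apply it to the derivatives of $W$ with the commuting
family $(Y(t),s(t))$, using \eqref{VR}. Then \eqref{heis} gives
\begin{align*}
\|[\dot s]\|&\lesssim t^{1+2\eps}N,\\
\|[\dot Y]\|&\lesssim\|[D]\|+t^{-\nu+2\eps}N,\\
\|[\dot D]\|&\lesssim t^{-1-\nu+2\eps}N+t^{-1-\mu+5\eps}\big(N+t^{-2}\|[s]\|\big),\\
\|[\dot T]\|&\lesssim t^{-2-\mu+5\eps}\big(N+t^{-2}\|[s]\|\big),
\end{align*}
with constants independent of $\theta$ and $t_0$.

Suppose that $N(t)\le2|\theta|t^{1+\nu}$ on an interval $[t_0,t_1]$. The first
inequality gives $\|[s(t)]\|\lesssim|\theta|t^{3+\nu+2\eps}$ there. Since
$\mu-\nu-7\eps\ge\mu/4$, the fourth, third and second inequalities give in turn
$$
\|[T(t)]-\theta\|\lesssim|\theta|t_0^{-\mu/4},\qquad
\|[D(t)]\|\lesssim|\theta|t^{1+2\eps},\qquad
\|[Y(t)]\|\lesssim|\theta|t^{2+2\eps}.
$$
Thus $N(t)\le(1+Ct_0^{-\mu/4})|\theta|t^{1+\nu}$ on $[t_0,t_1]$. As
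$N(t_0)=|\theta|t_0^{1+\nu}$, a continuity argument shows that these bounds
hold for all $t\ge t_0$ when $t_0$ is large. Letting $t\to\infty$, we obtain
$$
e^{-i\theta s}T^+e^{i\theta s}=T^++\theta+E_\theta,\qquad
\|E_\theta\|\le|\theta|/2 .
$$
If $T^+f=\lambda f$ with $\|f\|=1$, it follows that
$$
0=\la(T^+-\lambda)e^{i\theta s}f,f\ra
=\theta\la e^{i\theta s}f,f\ra+\la e^{i\theta s}E_\theta f,f\ra .
$$
So $|\la e^{i\theta s}f,f\ra|\le1/2$ for all $\theta\ne0$, which is impossible
as $\theta\to0$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm3}}
Fix a large $t_0$, and take $\delta$ so small that $t_\delta>t_0$. Let $\psi$
solve the backward problem
$$
i\partial_t\psi=\wt H(t)\psi\quad\text{on }[t_0,t_\delta],\qquad
\psi(t_\delta)=\chi^2(T/\delta)u(t_\delta).
$$
Then $\psi(t)\in\cS$. All constants below are independent of $\delta$ and $t_0$.

We first claim that, for every $j\ge0$,
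\begin{equation}\label{moments}
\|T^j\psi(t)\|\lesssim t^{-j(1+\kappa)}\qquad(t_0\le t\le t_\delta).
\end{equation}
This holds for $j=0$, and for all $j$ at $t=t_\delta$. The operator $D^2+B$
commutes with $T$. Hence $(i\partial_t-\wt H)T^j\psi$ is a linear combination
of the terms $(\partial_s^nW)T^{j-n}\psi$ with $1\le n\le j$. By \eqref{VR},
\eqref{num} and the inequality $2(1-\eps)\ge1+\kappa$, we have
$\|\partial_s^nW\|\lesssim t^{-1-n(1+\kappa)}$. So \eqref{moments} follows by
induction on $j$.

Next we show that
\begin{equation}\label{pair}
\Big|\frac d{dt}\la u,\psi\ra\Big|=|\la(H-\wt H)u,\psi\ra|\lesssim t^{-2}.
\end{equation}
Write $H-\wt H=G+E$, where $G=V-W$ and $E=H_0-D^2-B$.

The function $G$ is supported in $\{\rho\le2R\}$ with $R=t^{1-\eps}$, and the
functions $s^n\partial_s^nG$ are bounded uniformly in $t$. By Leibniz's rule
and \eqref{moments},
$$
\|Y^\beta s^jT^j(G\psi)\|\lesssim R^{|\beta|}\max_{n\le j}(R^2/t)^n
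\le R^{|\beta|+j}.
$$
Then \eqref{dual} gives $|\la u,G\psi\ra|\lesssim t^{1-\eps m}$ for every $m$.

To treat $E$, let $\Pi$ be the spectral projection of $T$ on
$\{|\lambda|\le t^{-1-\nu}\}$. It commutes with $Y$, $D$, $\nabla_\HH$ and $E$.
Since $\kappa>\nu$, \eqref{moments} gives $\|(1-\Pi)\psi\|=O(t^{-\infty})$,
while $\|Eu\|\lesssim t^2$ by Lemma~\ref{weights}. It remains to estimate
$E\Pi u$. We have $D=-i\nabla_\HH-2Y^\perp T$. Hence $D^\alpha$ is a linear
combination of operators $Y^{\beta'}T^j\nabla_\HH^{\alpha'}$ with
$|\beta'|\le j$, and Lemma~\ref{weights} yields
\begin{equation}\label{loc}
\|Y^\beta D^\alpha\Pi u\|\lesssim t^{|\beta|}\qquad\text{for all }\alpha,\beta .
\end{equation}
On the range of $\Pi$ we have $l_t(T)=T$. Since $Y^\perp\cdot D=D\cdot Y^\perp$,
on that range
\begin{align*}
E={}&2T\big((Y^\perp-a_t)\cdot D+a_t\cdot(D-b_t)+(D-b_t)\cdot Y^\perp
+b_t\cdot(Y^\perp-a_t)\big)\\
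&+4T^2\big(|Y|^2-|a_t|^2\big).
\end{align*}
Each term contains a factor that vanishes for $|Y|\le t^{1+\eps}$ or for
$|D|\le t^\eps$, and only polynomially bounded operators stand to the left of
that factor. So \eqref{loc} gives $\|E\Pi u\|=O(t^{-\infty})$. This proves
\eqref{pair}.

Integrating \eqref{pair}, we find
$$
\|\chi(T/\delta)u(t_\delta)\|^2=\la u(t_\delta),\psi(t_\delta)\ra
\le|\la u(t_0),\psi(t_0)\ra|+Ct_0^{-1}.
$$
By \eqref{Tplus},
$\|T^+\psi(t_0)\|\le\|T\psi(t_\delta)\|+C\delta\lesssim\delta$. The range of
$T^+$ is dense by Proposition~\ref{noeig}, and $\|\psi(t_0)\|\lesssim1$. Hence
$\psi(t_0)$ tends weakly to zero as $\delta\to0$, and
$$
\limsup_{\delta\to0}\|\chi(T/\delta)u(t_\delta)\|^2\le Ct_0^{-1}.
$$
As $t_0$ is arbitrarily large, Theorem~\ref{thm3} follows from \eqref{late}.
\qed

\medskip
Combining Theorem~\ref{thm3} with the bound $\|Tu(t)\|\lesssim1$, we get for
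every regular solution
\begin{equation}\label{tight}
\inf_{\varphi\in C_c^\infty(\R\setminus\{0\})}\;
\limsup_{t\to\infty}\|(1-\varphi(T))u(t)\|=0 .
\end{equation}

\section{Proof of the main theorems}\label{proofs}

By density, it is enough to prove convergence on regular solutions. We shall
use the identities
\begin{equation}\label{right}
(i\part_t-H)\wt\nabla u=(\wt\nabla V)u,\qquad
4iY^\perp T=\nabla_\HH-\wt\nabla .
\end{equation}

\subsection{The asymptotic velocity}
We prove Theorem~\ref{thm1}. Let $u=e^{-itH}g(H)f$ be a regular solution and
let $\varphi\in C_c^\infty(\R\setminus\{0\})$. Set $w(t)=\varphi(T)u(t)$.

First, $e^{itH}w(t)$ converges. Indeed, take $R=t^{1/2-\eps}$. By
\eqref{inner} and \eqref{high}, both $(V-V_R)u$ and $(V-V_R)\varphi(T)u$ are
$O(t^{-\infty})$. By \eqref{commT}, $\|[V_R,\varphi(T)]\|\lesssim R^{-2-\mu}$.
Thus $\|[V,\varphi(T)]u\|$ is integrable in time.

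Suppose now that $h\in C_c^\infty((0,\infty))$ equals $1$ on $\supp g$, and that
$v'\supp\varphi$ is disjoint from $\supp h$ for all $v'\in\Lambda$ except
possibly one, which we call $v$. We claim that
\begin{equation}\label{piece}
\|(1-P_v)w\|=o(1),\qquad\|Yw\|+\|(s-vt)w\|=o(t).
\end{equation}
The operator $h(H)-h(H_0)$ is compact and $u(t)$ tends weakly to zero. So
$w=\varphi(T)h(H_0)u+o(1)$, which proves the first assertion. In the same way,
$$
Hu=H_0h(H_0)u+o(1).
$$
By local compactness, $\|(\wt\nabla V)u\|_1\to0$. So \eqref{right} and
Duhamel's formula give $\|YTu\|_1=o(t)$. Put
$\varphi_1(\lambda)=\varphi(\lambda)/\lambda$. Since $\varphi$ vanishes near
zero, we infer that
$$
\|Yw\|+\|Y\cdot\nabla_\HH\,\varphi_1(T)u\|=o(t).
$$
By \eqref{mourre}, the derivative of $e^{itH}(A-2tH)u$ is
$-e^{itH}(2V+ZV)u$, which tends to zero. Hence $Au=2tH_0h(H_0)u+o(t)$. We apply
$\varphi_1(T)$ to this identity and recall that
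$A=-iY\cdot\nabla_\HH+2sT-i(d+1)$. As $[\varphi_1(T),s]T$ is bounded, we obtain
$$
2sw=2t\varphi_1(T)H_0h(H_0)u+o(t)=2tvw+o(t).
$$
This proves \eqref{piece}.

The lines $\{(v\lambda,\lambda):\lambda\in\R\}$, $v\in\Lambda$, are disjoint and
locally finite in $\{\lambda\ne0\}$. So for arbitrary $g$ and $\varphi$,
partitions of unity express $\varphi(T)u$ as a finite sum of vectors $w_n$, each
of which satisfies \eqref{piece} for some $v_n$. For each of them,
$e^{itH}w_n$ converges and
$$
F(Y/t,s/t)w_n-F(0,v_n)w_n\to0 .
$$
In view of \eqref{tight}, we conclude that $e^{itH}P_vu(t)$ converges for each
$v$, that
\begin{equation}\label{tail}
\lim_{M\to\infty}\limsup_{t\to\infty}\Big\|\sum_{|v|>M}P_vu(t)\Big\|=0,
\end{equation}
and that $F(Y/t,s/t)u(t)-\sum_vF(0,v)P_vu(t)\to0$. The limits $P_v^+$ commute
with $e^{-itH}$, so they map $\Hc$ into itself. They are mutually orthogonal
projections, as strong limits of such projections. Their sum is the identity by
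\eqref{tail}, and Theorem~\ref{thm1} is proved. \qed

\subsection{Existence and completeness of the wave operators}
We prove Theorem~\ref{thm2}. We may assume that $\mu\le2\gamma$. Let
$$
\omega=\la Y\ra\la\rho\ra^{-2-\mu}.
$$
Then
\begin{equation}\label{grad}
|\nabla_\HH V|+|\wt\nabla V|+|\partial_sV|\lesssim\omega .
\end{equation}
Indeed, by \eqref{V} it suffices to bound $\nabla_YV$. Where $|s|\le|Y|^2$,
the bound is contained in \eqref{V}. Elsewhere it follows from \eqref{axis} by
integrating $\nabla_Y^2V$ along the segment from $(0,s)$ to $(Y,s)$.

The triangle inequality for $\rho$ gives
$\omega(xx')\lesssim\omega(x)\la\rho(x')\ra^4$. Joining $x$ to $xx'$ by a
horizontal segment and then a vertical one, we deduce from \eqref{grad} that
\begin{equation}\label{mean}
|V(xx')-V(x)|\lesssim\omega(x)\la\rho(x')\ra^6 .
\end{equation}
With $x=(0,vt)$ this reads
\begin{equation}\label{line}
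|V(Y,s+vt)-V(0,vt)|\lesssim\la t\ra^{-1-\mu/2}\la\rho(Y,s)\ra^6 .
\end{equation}

If $f\in\cS$ and $f=P_vf$, then by \eqref{line}
$$
\Big\|\frac d{dt}e^{itH}U_D(t)f\Big\|
=\big\|\big(V(Y,s+vt)-V(0,vt)\big)f\big\|\lesssim\la t\ra^{-1-\mu/2}.
$$
Such functions span a dense subspace by \eqref{conv}. So $\Omega_+$ exists and
is an isometry. Since $\Phi_v(t+\tau)-\Phi_v(t)\to0$, we have
$e^{-i\tau H}\Omega_+=\Omega_+e^{-i\tau H_0}$. The spectrum of $H_0$ is
absolutely continuous by Proposition~\ref{free}, so the range of $\Omega_+$ is
contained in $\Hc$.

Completeness rests on the following estimate.

\begin{lemma}\label{integrable}
Every regular solution satisfies $\int_0^\infty\|\omega u(t)\|\,dt<\infty$.
\end{lemma}

\begin{proof}
Let $M(t)=\|\la Y\ra Tu(t)\|$. By \eqref{right} and \eqref{grad},
\begin{equation}\label{M}
M(t)\lesssim1+\int_0^t\|\omega u(\tau)\|\,d\tau .
\end{equation}
Let $t\ge1$ and $\chi_0(\lambda)=\chi(\lambda)-\chi(2\lambda)$. By \eqref{high},
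$$
u=\chi(tT)u+\sum_\delta\chi_0(T/\delta)u+O(t^{-\infty}),
$$
where $\delta$ runs over the $O(\log(2t))$ numbers $2^n/t\le t^\eps$ with
$n\ge1$. We assign $\delta=1/t$ to the first term, and we put
$R_\delta=(t^{1-\eps}/\delta)^{1/2}$. Then $R_\delta\ge1$ and
$R_\delta+\delta R_\delta^2\le2t^{1-\eps/2}$. By \eqref{inner}, each term is
$O(t^{-\infty})$ in $L^2(\{\rho\le R_\delta\})$.

In the region $\{\rho>R_\delta\}$ we use $\omega\lesssim R_\delta^{-1-\mu}$ for
the first term. For the others we use $\omega\le\la Y\ra R_\delta^{-2-\mu}$ and
$\|\la Y\ra\chi_0(T/\delta)u\|\lesssim\delta^{-1}M$. Therefore, by \eqref{num},
$$
\|\omega u(t)\|\lesssim t^{-(1-\eps/2)(1+\mu)}
+t^{-1-\mu/3}M(t)\sum_\delta\delta^{\mu/2}
\lesssim t^{-1-\mu/4}(1+M(t)).
$$
By \eqref{M} and Gronwall's lemma, $M$ is bounded, and the lemma follows.
\end{proof}

Let $u$ be a regular solution and $K=P_v\varphi(T)$, with
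$\varphi\in C_c^\infty(\R\setminus\{0\})$. Since $H_0K=vTK$,
$$
(i\partial_t-vT-V)Ku=[K,V]u .
$$
By \eqref{conv},
$$
[K,V]u(x)=\int\big(V(xx'^{-1})-V(x)\big)u(xx'^{-1})k(x')\,dx' .
$$
As $k\in\cS$, \eqref{mean} and Minkowski's inequality give
$\|[K,V]u\|\lesssim\|\omega u\|$, which is integrable by
Lemma~\ref{integrable}. By \eqref{line} we may apply Lemma~\ref{translemma},
which shows that $U_D(t)^*Ku(t)$ converges. In view of \eqref{tight} and
\eqref{tail}, $U_D(t)^*u(t)$ has a limit $f_+$, and then $u(0)=\Omega_+f_+$.
The range of $\Omega_+$ is closed, so it is all of $\Hc$. This proves
Theorem~\ref{thm2}. \qed

\subsection{The condition along the center}\label{sharp}
We justify the second item of Remark~\ref{comments}. For
$V=y_1(1+|Y|^4+s^2)^{-1/2}$ we have $U_D(t)=e^{-itH_0}$. Choose
$f=P_vf\in\cS$ with $\la y_1f,f\ra\ne0$, which can be arranged by a left
translation. Suppose that $e^{itH}e^{-itH_0}f$ has a limit $f_+$. Then
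$e^{itH_0}e^{-itH}f_+\to f$. Moreover $|v|t\,V(Y,s+vt)f\to y_1f$ in $L^2$, by
dominated convergence. Hence
$$
\frac d{dt}\la e^{itH}e^{-itH_0}f,f_+\ra
=i\la V(Y,s+vt)f,\,e^{itH_0}e^{-itH}f_+\ra
=\frac{i\la y_1f,f\ra+o(1)}{|v|t}.
$$
This contradicts the boundedness of $\la e^{itH}e^{-itH_0}f,f_+\ra$.

\appendix
\section{Proof of two technical results}

\begin{proof}[Proof of Lemma~\ref{weights}]
We argue by induction on $N$, for all $\alpha$ at once. The case $N=0$ is the
uniform boundedness of $e^{-itH}$ on $\cD^k$. Let $u=e^{-itH}f$ and
$p_R=\la\rho\ra^N\chi(\rho^4/R^4)$. Uniformly in $R\ge1$, we have
$|\nabla_\HH^\alpha p_R|\lesssim\la\rho\ra^{N-|\alpha|}$. Moreover
$$
(i\partial_t-H)(p_Ru)=2\nabla_\HH p_R\cdot\nabla_\HH u+(\Delta_\HH p_R)u .
$$
By the induction hypothesis, the right-hand side is $O(\la t\ra^{N-1})$ in
every $\cD^k$. Duhamel's formula gives $\|p_Ru\|_k\lesssim\la t\ra^N$. We
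conclude by using Leibniz's rule and the induction hypothesis, and letting
$R\to\infty$. The seminorms in the lemma define $\cS$, and
$g(H)=\int\widehat g(t)e^{itH}dt$ with $\widehat g$ rapidly decreasing. This
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lip}]
Duhamel's formula gives
$$
\|Q^*e^{ik\cdot O}Q-e^{ik\cdot O}\|\le\|k\cdot E\|\le\sum_j|k_j|\,\|E_j\| .
$$
It remains to integrate against $|\widehat f(k)|\,dk$.
\end{proof}

\end{document}
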